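\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\bbS}{\mathbb{S}}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\tr}{tr}

\newtheorem{theo}{Theorem}[subsection]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{defi}[theo]{Definition}
\newtheorem{coro}[theo]{Corollary}
\numberwithin{equation}{section}

\title{The cost of bounded curvature on Riemannian manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the length of the shortest curve of curvature at most $k$ that joins two given unit tangent vectors of a complete Riemannian $n$-manifold. In nonnegative sectional curvature, this length exceeds the distance between the base points by at most $C_n/k$. On a closed manifold with diameter at most $D$ and sectional curvature at least $-\Lambda^2$, it is at most $C(n,\Lambda D)(D+1/k)$. Neither bound involves the volume, the injectivity radius or an upper curvature bound. Under a Ricci lower bound, the excess is at most of order $k^{-1}\log(2+\Lambda/k)$. Examples with positive Ricci curvature show that this order is exact in every dimension $n\geq 4$, and that an excess of order $1/k$ already fails in dimension three.
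\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

\subsection{Motivations and related works}

A vehicle moves forward at unit speed, and its steering can bend its trajectory by a curvature of at most $k$. How far must it travel to get from a given position and direction to another? In the Euclidean plane, Dubins \cite{Dubins} showed that a shortest trajectory consists of at most three circular arcs or segments. Kim and Cheong \cite{KimCheong} determined the \textbf{cost of bounded curvature}, that is, the largest possible excess of this length over the distance between the two positions. It equals $7\pi/(3k)$. Shortest trajectories have also been studied in the other space forms; see \cite{Mittenhuber,Monroy}.

\smallskip

On a general manifold the vehicle follows a small controlled perturbation of the geodesic flow, and even the existence of a trajectory is an issue. On a closed manifold it follows from Poincar\'e recurrence, as in Lobry's work \cite{Lobry}. Chitour and Sigalotti \cite{CS1} asked on which complete surfaces any two unit vectors can be joined for every $k>0$. They proved that this is so for closed surfaces, for asymptotically flat ones, and for those whose curvature is nonnegative and bounded outside a compact set. Nonpositively curved surfaces are treated in \cite{CS2}. These are existence theorems. The problem addressed here is the quantitative one: \emph{which curvature assumptions bound the length of the trajectory, uniformly over all manifolds that satisfy them?} We know of no earlier bound of this kind in variable curvature, nor of a conjectured answer in print. The difficulty is that the manifold may be far smaller than the turning radius $1/k$, or strongly curved at far smaller scales. The geodesic flow is then arbitrarily fast compared with the steering, and nothing explicit is known about it.

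\smallskip

We show that a lower bound on the sectional curvature is enough, with the Euclidean order $1/k$. A lower bound on the Ricci curvature is not enough, and we determine the loss exactly in all dimensions except three. In dimension three our upper and lower bounds for the loss differ by a square root.

\smallskip

No trajectory is constructed explicitly. We prove instead that the set of vectors reachable from a given one soon fills more than half of the phase space. Measuring the growth of reachable sets by isoperimetry is an idea from the study of incompressible flows with a small control \cite{CNS,BIN}. There the control acts in all directions. Here it acts on the velocity only, and we recover the missing directions by averaging over the velocity sphere. Two facts are used for this: linear functions on the sphere are eigenfunctions with eigenvalue $n-1$, and $v\otimes v$ averages to a multiple of the metric. Angst, Bailleul and Tardif \cite[Section 2.2]{ABT} use the same two facts to compute the diffusion limit of kinetic Brownian motion, in which the steering is a white noise. Our Poincar\'e inequality is proved with an elliptic test function, as is customary in hypocoercivity \cite{DMS}. Our Sobolev inequality rests on a local form of Serre's compensated integrability \cite{Serre}. That sectional curvature is the natural hypothesis for such estimates goes back to Cabr\'e \cite{Cabre}; see also \cite{Wang}.

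\smallskip

Section \ref{SubsectionDefinition} defines the problem and reduces it to an estimate for Lipschitz functions. The upper bounds are stated and proved in Section \ref{SectionUpper}. Section \ref{SectionLower} gives the lower bounds, on a family of rotationally invariant manifolds. Appendix \ref{AppendixHyperbolic} explains the role of hyperbolic space.

\smallskip

The following \textbf{notations} are in force everywhere.

\begin{itemize}
\item $(M,g)$ is a smooth, complete, connected Riemannian manifold without boundary, of dimension $n\geq 2$, with distance $d$. The volume of a set $E\subset M$ is $|E|$. Once a point $x_0$ is fixed, $B_R$ is the open ball of centre $x_0$ and radius $R$.

\item $\pi:SM\to M$ is the unit tangent bundle, with its Sasaki metric, and $\iota(v)=-v$. We write $\sigma_x$ for the uniform probability measure on $S_xM$, and $d\mu=d\sigma_x\,dx$ for the Liouville measure. The average of a function $f$ over $S_xM$ is $\bar f(x)$.

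\item $X$ is the generator of the geodesic flow $(\Phi_t)$, which preserves $\mu$, and $\nabla_v$ is the gradient along the fibres. A function $\psi$ on $M$ is identified with $\psi\circ\pi$, so that $X\psi=\langle\nabla\psi,v\rangle$ and $X^2\psi=\Hess\psi(v,v)$.
\end{itemize}

\subsection{Definition of the Dubins length}
\label{SubsectionDefinition}

As in \cite{Dubins}, the curvature is allowed to be discontinuous. We write $\ddot\gamma$ for the covariant acceleration of a curve $\gamma$.

\begin{defi}
Let $k>0$. A \textbf{$k$-curve} is a unit speed $C^1$ curve $\gamma:[0,\ell]\to M$ with Lipschitz velocity, such that $|\ddot\gamma|\leq k$ almost everywhere. The \textbf{Dubins length} $L_k(v,w)\in[0,\infty]$ is the infimum of the lengths of the $k$-curves with $\dot\gamma(0)=v$ and $\dot\gamma(\ell)=w$.
\end{defi}

The function $L_k$ satisfies the triangle inequality and is nonincreasing in $k$. The sublevel sets of $L_k(v,\cdot)$ may be irregular, so we work with the following functions instead.

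\begin{defi}
A \textbf{subsolution} based at $z_0\in S_{x_0}M$ is a Lipschitz function $u$ on $SM$ such that $u(z_0)=0$, $u\geq k\,d(x_0,\cdot)$, and
\begin{equation}\label{EqSub}
Xu+k|\nabla_vu|\leq k\qquad\text{almost everywhere.}
\end{equation}
\end{defi}

\begin{prop}[Reduction to subsolutions]\label{PropReduction}
Let $x_0\in M$ and $T>0$, and let $\nu$ be an $\iota$-invariant probability measure on $SM$. Assume that $\nu\{u<T\}>1/2$ for every subsolution $u$ based at a vector of $S_{x_0}M$. Then $L_k(v,w)\leq 2T/k$ for all $v,w\in S_{x_0}M$.
\end{prop}

\begin{proof}
For $0\leq\varepsilon\leq1$ and $z\in SM$, consider the compact convex subset of $T_zSM$
\[
F_\varepsilon(z)=\big\{\lambda X(z)+U+W\ :\ 0\leq\lambda\leq1,\ U\text{ vertical},\ |U|\leq\lambda k,\ |W|\leq\varepsilon\big\}.
\]
Call $\varepsilon$-path a Lipschitz path $\zeta$ in $SM$ with $\dot\zeta\in F_\varepsilon(\zeta)$ almost everywhere. For $\varepsilon>0$, let $\tau^v_\varepsilon(z)$ be the infimum of the durations of the $\varepsilon$-paths from $v$ to $z$. Since $F_\varepsilon$ contains the ball of radius $\varepsilon$, the function $\tau^v_\varepsilon$ is $\varepsilon^{-1}$-Lipschitz. It increases at rate at most $1$ along the flow of $X+U$, for any smooth vertical field $U$ with $|U|\leq k$. Hence $X\tau^v_\varepsilon+k|\nabla_v\tau^v_\varepsilon|\leq1$ wherever it is differentiable. The function $d(x_0,\cdot)$ satisfies the same inequality, so $k\max\big(\tau^v_\varepsilon,d(x_0,\cdot)\big)$ is a subsolution based at $v$.

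It follows that the two sets $\{\tau^v_\varepsilon<T/k\}$ and $\iota\{\tau^{-w}_\varepsilon<T/k\}$ have measure greater than $1/2$, so they meet. The isometry $\iota$ sends $X$ to $-X$ and preserves vertical vectors, so $t\mapsto\iota\zeta(-t)$ is an $\varepsilon$-path whenever $\zeta$ is. We thus obtain an $\varepsilon$-path from $v$ to $w$. As $0\in F_\varepsilon$, we may take its duration to be exactly $2T/k$.

These paths are uniformly Lipschitz, so a subsequence converges uniformly as $\varepsilon\to0$. By convexity of $F_0$, the limit $\zeta$ is a $0$-path \cite[Section 1.4]{AubinCellina}. Write $\dot\zeta=\lambda X+U$ and $s(t)=\int_0^t\lambda$. Since $|\dot\zeta|\leq\lambda\sqrt{1+k^2}$, we have $\zeta=\eta\circ s$ for a Lipschitz path $\eta$. Almost everywhere, $\dot\eta-X$ is vertical with norm at most $k$. So $\eta$ is the velocity of a $k$-curve from $v$ to $w$, of length at most $2T/k$.
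\end{proof}

\section{From curvature bounds to length bounds}
\label{SectionUpper}

\subsection{Statement of the results}

\begin{theo}[Complete manifolds]\label{ThmComplete}
Let $0\leq\kappa<k$, and assume that $\Ric\geq-(n-1)\kappa^2g$ on $M$. Let $v,w\in SM$, and let $\Lambda\geq0$ be such that $\sec\geq-\Lambda^2$ on the balls of radius $2/k$ about $\pi v$ and $\pi w$. Then
\[
L_k(v,w)\leq d(\pi v,\pi w)+\frac{C}{k}\,\log\Big(2+\frac{\Lambda}{k}\Big),
\]
where $C$ depends only on $n$ and $\kappa/k$.
\end{theo}

Such a number $\Lambda$ always exists, by compactness of closed balls. The condition $k>\kappa$ cannot be weakened; see Appendix \ref{AppendixHyperbolic}. The case $\kappa=\Lambda=0$ reads as follows.

\begin{coro}\label{CorNonneg}
If $\sec\geq0$, then for all $k>0$ and $v,w\in SM$,
\[
L_k(v,w)\leq d(\pi v,\pi w)+C_n/k.
\]
In particular, every unit vector is tangent to a nonconstant closed $k$-curve of length at most $3C_n/k$.
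\end{coro}

For the last assertion, go from $v$ to $-v$ and back. On closed manifolds, no relation between $k$ and the curvature is needed.

\begin{theo}[Closed manifolds]\label{ThmClosed}
Assume that $M$ has diameter at most $D$ and that $\sec\geq-\Lambda^2$. Then for all $k>0$ and $v,w\in SM$,
\[
L_k(v,w)\leq C\,(D+1/k),
\]
where $C$ depends only on $n$ and $\Lambda D$.
\end{theo}

In a flat torus or in $\R^n$ we have $L_k(v,-v)\geq\pi/k$. So the order $1/k$ is optimal in both Corollary \ref{CorNonneg} and Theorem \ref{ThmClosed}.

\smallskip

The two theorems are proved together. Fix $x_0\in M$. After rescaling the metric, it will be enough to consider the following two settings. Each comes with a radius $r$ and a number $\vartheta\in[0,1)$.

\begin{itemize}
\item[\textbf{(A)}] $k=1$, $\Ric\geq-(n-1)\kappa^2g$ with $\kappa<1$, and $\sec\geq-\Lambda^2$ on $B_2$. We put $r=\min(1,1/\Lambda)$ and $\vartheta=(1+\kappa)/2$. The constants $c,C$ may depend on $n$ and $\kappa$, but not on $\Lambda$.

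\item[\textbf{(B)}] $k\leq1$, the diameter is at most $1$, and $\sec\geq-\Lambda^2$. We put $r=2$, so that $B_r=M$, and $\vartheta=0$. The constants $c,C$ may depend on $n$ and $\Lambda$, but not on $k$.
\end{itemize}

In both settings we have $\Lambda r\leq C$, $\Ric\geq-Cg$ on $M$, and $\sec\geq-\Lambda^2$ on $B_{2r}$. Define
\[
a=(n-1)\vartheta k,\qquad \varphi=e^{-a\,d(x_0,\cdot)},\qquad Z=\int_M\varphi,\qquad \nu=Z^{-1}\varphi\,\mu .
\]
In setting (A) we have $a>(n-1)\kappa$, so the Bishop--Gromov inequality gives $Z\leq C|B_1|$ and $|B_1|\leq Cr^{-n}|B_r|$. In setting (B) we have $Z=|B_r|$. In both cases $\nu$ is an $\iota$-invariant probability measure, and
\begin{equation}\label{EqZ}
Z\leq Cr^{-n}|B_r|.
\end{equation}

The proof has three steps. Section \ref{SubsectionEnergy} turns the one-sided inequality \eqref{EqSub} into a two-sided integral estimate. Section \ref{SubsectionSobolev} uses the sectional curvature bound to show that $\nu\{u<1\}$ is at least a power of $r$. Section \ref{SubsectionPoincare} uses only the Ricci bound, and provides the inequality that makes $\nu\{u<t\}$ grow exponentially until it exceeds $1/2$. The steps are assembled in Section \ref{SubsectionEnd}.

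\subsection{An energy estimate for subsolutions}
\label{SubsectionEnergy}

From now on, $u$ is a subsolution based at a vector of $S_{x_0}M$. For $0<s<t$, put
\[
f_{s,t}=\min\Big(1,\ \frac{(t-u)^+}{t-s}\Big).
\]
This Lipschitz function equals $1$ on $\{u\leq s\}$ and $0$ on $\{u\geq t\}$. Its support is compact and lies over $\overline B_{t/k}$.

\begin{lemma}\label{LemmaEnergy}
For $f=f_{s,t}$, and for both $\omega=1$ and $\omega=\varphi$, we have
\[
\int\big(|Xf|+|\nabla_vf|\big)\,\omega\,d\mu\ \leq\ \frac{C}{t-s}\int_{\{u<t\}}\omega\,d\mu .
\]
\end{lemma}

\begin{proof}
Put $G=(t-s)^{-1}\mathbf 1_{\{u<t\}}$. By \eqref{EqSub},
\begin{equation}\label{EqOneSided}
-Xf+k|\nabla_vf|\leq kG\qquad\text{almost everywhere.}
\end{equation}
For $\xi\in T_xM$, the function $v\mapsto\langle\xi,v\rangle$ is an eigenfunction of the Laplacian of $S_xM$, with eigenvalue $-(n-1)$. Its gradient is the tangential part of $\xi$. Therefore
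\[
\int f\,\langle\xi,v\rangle\,d\sigma_x=\frac1{n-1}\int\langle\nabla_vf,\xi\rangle\,d\sigma_x .
\]
We take $\xi=\nabla\omega$, which has norm at most $a\omega$. By invariance of $\mu$,
\begin{equation}\label{EqFlux}
\Big|\int Xf\,\omega\,d\mu\Big|=\Big|\int f\,\langle\nabla\omega,v\rangle\,d\mu\Big|\leq\vartheta k\int|\nabla_vf|\,\omega\,d\mu .
\end{equation}
Integrating \eqref{EqOneSided} against $\omega$ then gives $(1-\vartheta)\int|\nabla_vf|\,\omega\,d\mu\leq\int G\omega\,d\mu$. Inequality \eqref{EqOneSided} also implies $|Xf|\leq Xf+2kG$. We integrate this, and conclude with \eqref{EqFlux} and $k\leq1$.
\end{proof}

\subsection{From a point to a set of definite measure}
\label{SubsectionSobolev}

We need the following form of McCann's theorem \cite{McCann} and of the Jacobian identity of Cordero-Erausquin, McCann and Schmuckenschl\"ager \cite[Theorem 3.2, Proposition 4.1, Theorem 4.2]{CMS}.

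\begin{theo}[Optimal transport]\label{ThmOT}
Let $p_0,p_1$ be probability densities on $M$ that vanish outside a compact set $Y$. There is a locally semiconcave function of the form
\[
\psi(x)=\inf_{y\in Y}\Big(\tfrac12d(x,y)^2-\psi^*(y)\Big)
\]
with the following properties. At almost every point, $\psi$ has a second order Taylor expansion, with Hessian $\Hess\psi$. For $p_0$-almost every $x$, the point $y=\exp_x(-\nabla\psi(x))$ is not in the cut locus of $x$, we have $d(x,y)=|\nabla\psi(x)|$, the Hessian $H$ of $\frac12d(\cdot,y)^2$ at $x$ satisfies $H\geq\Hess\psi$, and
\[
p_0(x)=p_1(y)\,\det\big(d(\exp_x)_{-\nabla\psi(x)}\big)\,\det\big(H-\Hess\psi\big).
\]
\end{theo}

The next lemma says that a nearly flow-invariant set cannot occupy a large part of the fibres over a small subset of $M$.

\begin{lemma}\label{LemmaTransport}
Let $f:SM\to[0,1]$ be Lipschitz, with compact support in $\pi^{-1}(B_r)$. For $\eta>0$, let $E$ be the set of points $x$ such that $\sigma_x\{f=1\}\geq\eta$. Then
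\[
\eta^3\,|E|^{1-1/n}\,|B_r|^{1/n}\leq C\int\big(f+|Xf|\big)\,d\mu .
\]
\end{lemma}

\begin{proof}
We may assume $|E|>0$. Apply Theorem \ref{ThmOT} with $Y=\overline B_r$, $p_0=\mathbf 1_E/|E|$ and $p_1=\mathbf 1_{B_r}/|B_r|$. A minimizing geodesic from a point of $B_r$ to a point of $Y$ has length $\ell\leq2r$ and stays in $B_{2r}$. Put $A=1+2\Lambda r$, so that $\Lambda\ell\coth(\Lambda\ell)\leq A\leq C$. By Hessian comparison, $\Hess\frac12d(\cdot,y)^2\leq Ag$ on $B_r$ in the barrier sense, for each $y\in Y$. Hence, along any unit speed geodesic $\gamma$ contained in $B_r$, the function $\psi(\gamma(t))$ is $2r$-Lipschitz and $\psi(\gamma(t))-At^2/2$ is concave. In particular,
\[
S:=Ag-\Hess\psi\geq0\qquad\text{almost everywhere on }B_r.
\]

At almost every point of $E$ we have $S\geq H-\Hess\psi\geq0$. By Bishop's inequality, the Jacobian of $\exp_x$ in Theorem \ref{ThmOT} is at most $e^{2(n-1)\Lambda r}\leq C$. So $\det S\geq c|B_r|/|E|$, and therefore
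\begin{equation}\label{EqTrace}
\tr S\geq c\,\big(|B_r|/|E|\big)^{1/n}\qquad\text{almost everywhere on }E .
\end{equation}

For small $t>0$, the function
\[
q_t=A-t^{-2}\big(\psi\circ\Phi_t+\psi\circ\Phi_{-t}-2\psi\big)
\]
is nonnegative on the support of $f$. It converges almost everywhere to $S(v,v)$ as $t\to0$. By invariance of $\mu$,
\begin{align*}
\int fq_t\,d\mu&=A\int f\,d\mu+t^{-2}\int(f\circ\Phi_t-f)(\psi\circ\Phi_t-\psi)\,d\mu\\
&\leq A\int f\,d\mu+2r\int|Xf|\,d\mu .
\end{align*}
Fatou's lemma now gives
\begin{equation}\label{EqVirial}
\int f\,S(v,v)\,d\mu\leq C\int\big(f+|Xf|\big)\,d\mu .
\end{equation}

Finally, for any unit vector $e\in T_xM$ we have $\sigma_x\{|\langle v,e\rangle|\leq s\}\leq C_ns$. If $x\in E$, it follows that $|\langle v,e\rangle|\geq\eta/(2C_n)$ on a subset of $\{f=1\}$ of measure at least $\eta/2$. Diagonalizing $S$, we get
\[
\int f\,S(v,v)\,d\sigma_x\geq c\,\eta^3\tr S\qquad\text{for almost every }x\in E .
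\]
Integrate over $E$, and use \eqref{EqTrace} and \eqref{EqVirial}.
\end{proof}

\begin{prop}[Sobolev inequality]\label{PropSobolev}
Let $f$ be as in Lemma \ref{LemmaTransport}, and put
\[
P=\frac1{|B_r|}\int\big(f+|Xf|+|\nabla_vf|\big)\,d\mu,\qquad \alpha=\frac1{6n^2}.
\]
Then $\mu\{f=1\}\leq C\,|B_r|\,P^{1+\alpha}$.
\end{prop}

\begin{proof}
The claim is obvious if $P=0$ or $P>1$, so assume $0<P\leq1$. Let $\eta>0$, and let $E$ be as above. For $x\notin E$, the embedding $W^{1,1}(\bbS^{n-1})\subset L^{n/(n-1)}(\bbS^{n-1})$ gives
\[
\sigma_x\{f=1\}\leq\eta^{1/n}\big(\sigma_x\{f=1\}\big)^{(n-1)/n}\leq C\eta^{1/n}\int\big(f+|\nabla_vf|\big)\,d\sigma_x .
\]
The part of $\{f=1\}$ lying over $E$ has measure at most $|E|$. So, by Lemma \ref{LemmaTransport},
\[
\frac{\mu\{f=1\}}{|B_r|}\leq C\eta^{1/n}P+C\big(\eta^{-3}P\big)^{n/(n-1)} .
\]
With $\eta=P^{1/(6n)}$, the two powers of $P$ are $1+\alpha$ and $1+\frac1{2n-2}\geq1+\alpha$.
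\end{proof}

De Giorgi's iteration turns this gain of exponent into a lower bound on the measure of a sublevel set.

\begin{coro}\label{CorInitial}
We have $\nu\{u<1\}\geq c\,r^{N}$, where $N=6n^2+n+1$.
\end{coro}

\begin{proof}
For $j\geq0$, put $t_j=\frac r4(1+2^{-j})$ and $m_j=\mu\{u<t_j\}/|B_r|$. In both settings, $f=f_{t_{j+1},t_j}$ has compact support in $\pi^{-1}(B_r)$. Lemma \ref{LemmaEnergy}, with $\omega=1$, gives $P\leq C2^jm_j/r$. By Proposition \ref{PropSobolev},
\[
m_{j+1}\leq K\,b^{\,j}\,m_j^{1+\alpha},\qquad\text{with } K=Cr^{-1-\alpha}\text{ and } b=2^{1+\alpha}.
\]
If $m_0\leq K^{-1/\alpha}b^{-1/\alpha^2}$, an induction shows that $m_j\leq m_0b^{-j/\alpha}$, so $m_j\to0$. This is impossible, because $\{u<r/4\}$ is a nonempty open set. Hence
\[
\mu\{u<r/2\}\geq c\,r^{1+1/\alpha}\,|B_r| .
\]
The set $\{u<r/2\}$ is contained in $\{u<1\}$, and $\varphi\geq e^{-a}$ on it. We conclude with \eqref{EqZ}.
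\end{proof}

\subsection{From a small set to half of the phase space}
\label{SubsectionPoincare}

In this section, $\|\cdot\|$ is the norm of $L^2(\nu)$ and $\Var$ is the variance under $\nu$. We begin with a weighted inequality on the base.

\begin{lemma}\label{LemmaBase}
Every bounded Lipschitz function $\psi$ on $M$ satisfies $\Var\psi\leq C\|\nabla\psi\|^2$.
\end{lemma}

\begin{proof}
We use Buser's inequality \cite{Buser}, \cite[Section 5.6]{SaloffCoste}: if $\Ric\geq-Kg$ on $M$, then on any ball $B$ of radius $R$,
\[
\int_B(\psi-\psi_B)^2\leq C(n,K,R)\int_B|\nabla\psi|^2 ,
\]
where $\psi_B$ is the mean of $\psi$ over $B$. With $B=B_2=M$, this settles setting (B).

In setting (A), write $d_0=d(x_0,\cdot)$, $\delta=\frac12\big(a-(n-1)\kappa\big)$ and $R=(n-1)/\delta$. Laplacian comparison gives $\Delta d_0\leq(n-1)(\kappa+1/d_0)$ in the sense of distributions, and the right hand side is at most $a-\delta$ outside $B_R$. Let $h$ be Lipschitz, compactly supported, and zero on $B_R$. Testing against $\varphi h^2$, we find
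\[
a\int\varphi h^2-2\int\varphi h\,\langle\nabla h,\nabla d_0\rangle\leq(a-\delta)\int\varphi h^2 .
\]
Hence $\|h\|\leq2\delta^{-1}\|\nabla h\|$. Since $\varphi$ is integrable, this extends by truncation to all bounded Lipschitz functions that vanish on $B_R$. Apply it to
\[
h=\min\big(1,(d_0-R)^+\big)\,(\psi-\psi_B),\qquad B=B_{R+1}.
\]
This gives $\|\psi-\psi_B\|^2\leq C\|\nabla\psi\|^2+C\|(\psi-\psi_B)\mathbf 1_B\|^2$. On $B$ we have $c\leq\varphi\leq1$, so Buser's inequality bounds the last term by $C\|\nabla\psi\|^2$.
\end{proof}

\begin{prop}[Poincar\'e inequality]\label{PropPoincare}
For every compactly supported Lipschitz function $f:SM\to[0,1]$,
\[
\Var f\leq C\,I,\qquad\text{where } I=\int\big(|Xf|+|\nabla_vf|\big)\,d\nu .
\]
\end{prop}

\begin{proof}
Since $|f-\bar f|\leq1$, the $L^1$ Poincar\'e inequality of the sphere gives
\begin{equation}\label{EqMicro}
\|f-\bar f\|^2\leq\int|f-\bar f|\,d\nu\leq CI .
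\end{equation}
As $\Var f=\|f-\bar f\|^2+\Var\bar f$, it remains to bound $\Var\bar f$.

\smallskip
\emph{The test function.} Put $\lambda=1+a^2$ and
\[
\psi=\int_0^\infty e^{-\lambda t}e^{t\Delta}\bar f\,dt,\qquad\text{so that}\qquad\lambda\psi-\Delta\psi=\bar f .
\]
The function $\psi$ is bounded and belongs to the domain of $\Delta$ in $L^2(M)$. It is of class $C^2$, because $\bar f$ is Lipschitz. If $\Ric\geq-Kg$ with $K>0$, the reverse Poincar\'e inequality for the heat semigroup \cite[Theorem 4.7.2]{BGL} reads
\[
\frac{1-e^{-2Kt}}{K}\,\big|\nabla e^{t\Delta}\bar f\big|^2\leq e^{t\Delta}\big(\bar f^{\,2}\big)-\big(e^{t\Delta}\bar f\big)^2\leq1 .
\]
Integrating the resulting gradient bound in $t$, we obtain
\begin{equation}\label{EqGradient}
\sup_M|\nabla\psi|\leq C .
\end{equation}

Write $Q^2=\|\Delta\psi\|^2+\|\nabla\psi\|^2$ and $\mathcal L\psi=\Delta\psi+\langle\nabla\log\varphi,\nabla\psi\rangle$. We claim that
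\begin{equation}\label{EqBochner}
\|\Hess\psi\|\leq CQ\qquad\text{and}\qquad\int\psi\,\mathcal L\psi\,d\nu=-\|\nabla\psi\|^2 .
\end{equation}
For a function in $C_c^\infty(M)$, the second relation is an integration by parts. For the first, integrate Bochner's formula against $\varphi$ and use $|\nabla\varphi|\leq a\varphi$. This gives
\[
\|\Hess\psi\|^2\leq\|\Delta\psi\|^2+a\big(\|\Delta\psi\|+\|\Hess\psi\|\big)\|\nabla\psi\|+K\|\nabla\psi\|^2 ,
\]
and the claim follows. Both relations extend to the domain of $\Delta$, because $\varphi$ is bounded and $C_c^\infty(M)$ is a core for $\Delta$ on a complete manifold \cite{Strichartz}. Substituting $\bar f=\lambda\psi-\Delta\psi$, we deduce
\begin{equation}\label{EqCoercive}
\begin{aligned}
-\int\bar f\,\mathcal L\psi\,d\nu&=\lambda\|\nabla\psi\|^2+\|\Delta\psi\|^2+\int\Delta\psi\,\langle\nabla\log\varphi,\nabla\psi\rangle\,d\nu\\
&\geq\Big(\lambda-\frac{a^2}2\Big)\|\nabla\psi\|^2+\frac12\|\Delta\psi\|^2\ \geq\ \frac12Q^2 .
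\end{aligned}
\end{equation}

\smallskip
\emph{Averaging over the velocity.} Since $f$ has compact support,
\[
\int Xf\,X\psi\,d\nu=-\int f\,\Theta\,d\nu,\qquad \Theta=\Hess\psi(v,v)+\langle\nabla\log\varphi,v\rangle\langle\nabla\psi,v\rangle .
\]
The fibre average of $\Theta$ is $\frac1n\mathcal L\psi$, and $\|\Theta\|\leq CQ$ by \eqref{EqBochner}. Therefore
\[
-\frac1n\int\bar f\,\mathcal L\psi\,d\nu=\int Xf\,X\psi\,d\nu+\int(f-\bar f)\,\Theta\,d\nu\leq CI+C\sqrt I\,Q,
\]
by \eqref{EqGradient} and \eqref{EqMicro}. Together with \eqref{EqCoercive}, this yields $Q^2\leq CI$. Finally, by Lemma \ref{LemmaBase},
\[
\Var\bar f\leq2\lambda^2\Var\psi+2\|\Delta\psi\|^2\leq CQ^2\leq CI .\qedhere
\]
\end{proof}

\subsection{Proof of the upper bounds}
\label{SubsectionEnd}

\begin{prop}\label{PropTurn}
In both settings, for all $v,w\in S_{x_0}M$,
\[
L_k(v,w)\leq\frac Ck\,\log\Big(2+\frac1r\Big).
\]
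\end{prop}

\begin{proof}
Put $m(t)=\nu\{u<t\}$, and let $f=f_{t,t+\tau}$ with $\tau>0$. We have
\[
\Var f=\frac12\iint\big(f(z)-f(z')\big)^2\,d\nu(z)\,d\nu(z')\geq m(t)\big(1-m(t+\tau)\big).
\]
Proposition \ref{PropPoincare} and Lemma \ref{LemmaEnergy}, with $\omega=\varphi$, provide a constant $C_1$ such that
\[
m(t)\big(1-m(t+\tau)\big)\leq\frac{C_1}{\tau}\,m(t+\tau).
\]
Choose $\tau=4C_1$. Then, for each $t>0$, either $m(t+\tau)>1/2$ or $m(t+\tau)\geq2m(t)$. Hence $m(1+j\tau)>1/2$ as soon as $2^jm(1)\geq1$. By Corollary \ref{CorInitial}, there is a number $T\leq C\log(2+1/r)$, the same for all subsolutions $u$, such that $m(T)>1/2$. Proposition \ref{PropReduction} concludes the proof.
\end{proof}

\begin{proof}[Proof of Theorems \ref{ThmComplete} and \ref{ThmClosed}]
Let $v'$ and $w'$ be the initial and final velocities of a minimizing geodesic from $\pi v$ to $\pi w$. If these two points coincide, take $v'=w'=v$. Then
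\[
L_k(v,w)\leq L_k(v,v')+d(\pi v,\pi w)+L_k(w',w).
\]
For Theorem \ref{ThmComplete}, rescale the metric so that $k=1$. This replaces $\kappa$ and $\Lambda$ by $\kappa/k$ and $\Lambda/k$. Then apply Proposition \ref{PropTurn} in setting (A), once at $\pi v$ and once at $\pi w$.

For Theorem \ref{ThmClosed}, rescale so that $D=1$. This replaces $k$ and $\Lambda$ by $kD$ and $\Lambda D$. Replace further the curvature bound by its minimum with $1$, which can only increase the Dubins length. Then apply Proposition \ref{PropTurn} in setting (B).
\end{proof}

\section{Lower bounds on rotationally invariant manifolds}
\label{SectionLower}

We now show that the sectional curvature cannot be removed from Theorem \ref{ThmComplete}. The examples carry a circle action whose orbits get shorter away from a central closed geodesic. Nabonnand \cite{Nabonnand} found that this is compatible with positive Ricci curvature. The momentum of the circle action confines geodesics near the centre, and we shall see that steering reduces this momentum only by a bounded factor in time $1/k$.

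\subsection{A family of metrics}
\label{SubsectionMetrics}

Let $n\geq3$. Let $\Psi(\rho)$ be a smooth, strictly decreasing function of $\rho^2$, with $\Psi(0)=1$. Write $\rho$ for the radial coordinate of $\R^{n-1}$, and $\theta$ for the coordinate on a circle. On the part of $\R^{n-1}\times\bbS^1$ where $\Psi>0$, consider
\begin{equation}\label{EqMetric}
g=\frac{d\rho^2}{\Psi(\rho)}+\rho^2g_{\bbS^{n-2}}+\Psi(\rho)\,d\theta^2 .
\end{equation}
This metric is smooth at $\rho=0$, since its first two terms add up to the Euclidean metric plus $\rho^{-2}(\Psi^{-1}-1)(\rho\,d\rho)^2$. Put $h=\sqrt\Psi$, and let $e_\rho=h\,\partial_\rho$ be the unit radial field. Then $g$ is a doubly warped product with warping functions $\rho$ and $h$, and
\[
e_\rho(\rho)=h,\qquad e_\rho(h)=\Psi'/2,\qquad e_\rho\big(e_\rho(h)\big)=h\Psi''/2 .
\]
By the usual formulas \cite[Section 4.2]{Petersen}, its curvature operator is diagonal. The eigenvalues are
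\[
-\frac{\Psi''}2,\qquad-\frac{\Psi'}{2\rho},\qquad\frac{1-\Psi}{\rho^2}.
\]
They correspond respectively to the $(\rho,\theta)$-plane, to the planes spanned by a direction of $\bbS^{n-2}$ and one of $\partial_\rho,\partial_\theta$, and to the planes tangent to $\bbS^{n-2}$. Only the first eigenvalue can be negative. The eigenvalues of the Ricci tensor are
\begin{equation}\label{EqRicci}
-\frac12\Big(\Psi''+(n-2)\frac{\Psi'}\rho\Big)\qquad\text{and}\qquad-\frac{\Psi'}\rho+(n-3)\frac{1-\Psi}{\rho^2}.
\end{equation}

\subsection{Statement of the results}

\begin{theo}\label{ThmLower}
\begin{enumerate}
\item For every $n\geq4$, there are a complete metric on $\R^{n-1}\times\bbS^1$ with $\Ric>0$ and $\sec\geq-1$, and a unit vector $v$, such that
\[
L_k(v,-v)\geq\frac1{12k}\log\frac4{27k}\qquad\text{for all }k\leq\frac1{16}.
\]
\item For every $k\leq e^{-4}$, there are a metric on $\bbS^3$ with $\Ric>0$ and $\sec\geq-1$, and a unit vector $v$, such that
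\[
L_k(v,-v)\geq\frac1{30k}\sqrt{\log\frac1k}.
\]
\end{enumerate}
\end{theo}

To summarize, let $\mathcal C_n(k,\Lambda)$ be the cost of bounded curvature in the class of complete $n$-manifolds with $\Ric\geq0$ and $\sec\geq-\Lambda^2$. That is, $\mathcal C_n(k,\Lambda)$ is the supremum of $L_k(v,w)-d(\pi v,\pi w)$ over all such manifolds and all unit vectors $v,w$.

\begin{coro}\label{CorSummary}
Up to positive factors that depend only on $n$, we have, for all $k>0$ and $\Lambda\geq0$,
\[
k\,\mathcal C_2(k,\Lambda)\asymp1,\qquad\quad k\,\mathcal C_n(k,\Lambda)\asymp\log(2+\Lambda/k)\quad\text{for }n\geq4,
\]
and
\[
\sqrt{\log(2+\Lambda/k)}\ \lesssim\ k\,\mathcal C_3(k,\Lambda)\ \lesssim\ \log(2+\Lambda/k).
\]
In particular, nonnegative Ricci curvature alone bounds the cost if and only if $n=2$.
\end{coro}

The upper bounds are Theorem \ref{ThmComplete} and, for surfaces, Corollary \ref{CorNonneg}. The lower bounds come from Euclidean space when $n=2$ or $\Lambda/k\leq e^4$. In the other cases they follow from Theorem \ref{ThmLower} by rescaling. We have not determined the exact order of $\mathcal C_3$.

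\subsection{Slow decay of the momentum}

The momentum of the circle action changes at a rate that oscillates with the radial motion. We absorb the oscillation by adding to the momentum a small multiple of the radial velocity. This is the method of correctors, applied to the radial part of kinetic Brownian motion in \cite[Section 3.4]{ABT}.

\begin{prop}\label{PropTrap}
Consider the metric \eqref{EqMetric}, and let $v$ be the unit vector $\partial_\theta$ at a point where $\rho=0$. Let $R>0$ and $0<\beta\leq1$ be such that
\[
0<h_*:=h(R)\leq\tfrac12,\qquad-\rho\Psi'\leq2\beta\Psi\ \text{ on }[0,R],\qquad kR\leq\tfrac12\beta h_* .
\]
Then
\[
L_k(v,-v)\geq\frac1{4k\sqrt\beta}\,\log\frac2{3h_*}.
\]
The same bound holds in any manifold containing the region $\{\rho\leq R'\}$ for some $R'>R$.
\end{prop}

\begin{proof}
Let $\gamma$ be a $k$-curve from $v$ to $-v$. Define the momentum $p$ and the number $s\in[-1,1]$ by
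\[
p=\langle\partial_\theta,\dot\gamma\rangle=hs .
\]
We have $p(0)=1$, and $p=-1$ at the vector $-v$. As long as $p\geq h_*$, we have $h\geq h_*$, that is, $\rho\leq R$. So there is a first time $T$ at which $p=h_*$, and we work on $[0,T]$, where $p\geq h_*$ and $\rho\leq R$.

The field $\partial_\theta$ is Killing and $\ddot\gamma$ is orthogonal to $\dot\gamma$, so $|\dot p|\leq kh\sqrt{1-s^2}$. Note that $hs^2\leq p$, so that $h\leq h(1-s^2)+p$. Using $\beta\leq1$, we get
\begin{equation}\label{EqMomentum}
-\dot p\leq\frac k2\Big(\sqrt\beta\,h+\frac{h(1-s^2)}{\sqrt\beta}\Big)\leq\frac{k\sqrt\beta}2\,p+\frac k{\sqrt\beta}\,h(1-s^2).
\end{equation}

Consider the smooth vector field $V=\rho\,e_\rho$, whose norm is $\rho$. Its covariant derivative is diagonal. The eigenvalue is $h$ on the orthogonal complement of $\partial_\theta$, and $\rho\Psi'/(2h)\geq-\beta h$ on $\partial_\theta$. So the function $W=\langle V,\dot\gamma\rangle$ satisfies $|W|\leq R$, and
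\begin{equation}\label{EqCorrector}
\dot W\geq h(1-s^2)-\beta hs^2-k\rho\geq h(1-s^2)-\beta p-kR .
\end{equation}

Put $y=p+kW/\sqrt\beta$. The terms $h(1-s^2)$ in \eqref{EqMomentum} and \eqref{EqCorrector} cancel. Since $kR\leq\beta p/2$, we are left with
\[
\dot y\geq-\frac32k\sqrt\beta\,p-\frac{k^2R}{\sqrt\beta}\geq-2k\sqrt\beta\,p,\qquad\text{and}\qquad|y-p|\leq\frac p2 .
\]
Hence $\dot y\geq-4k\sqrt\beta\,y$. As $y(0)=1$ and $y(T)\leq3h_*/2$, the bound on $T$ follows.
\end{proof}

\subsection{Proof of the lower bounds}

\subsubsection{Dimension at least four}
Take $\Psi=(1+\rho^2)^{-1/2}$. The metric \eqref{EqMetric} is complete, because $0<\Psi\leq1$. We have
\[
\frac{\Psi'}\rho=-\frac1{(1+\rho^2)^{3/2}},\qquad\Psi''=\frac{2\rho^2-1}{(1+\rho^2)^{5/2}}\leq2,\qquad\Psi''+\frac{2\Psi'}\rho=-\frac3{(1+\rho^2)^{5/2}} .
\]
So $\sec\geq-1$, and \eqref{EqRicci} gives $\Ric>0$ for $n\geq4$. We also have $-\rho\Psi'\leq\Psi$, so we may take $\beta=1$. Given $k\leq1/16$, choose $R$ so that $h_*=(2k)^{1/3}\leq1/2$. Then $R\leq h_*^{-2}$, and so $kR\leq h_*/2$. Proposition \ref{PropTrap} gives
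\[
L_k(v,-v)\geq\frac1{4k}\log\frac2{3(2k)^{1/3}}=\frac1{12k}\log\frac4{27k}.
\]

\subsubsection{Dimension three}
Given $k\leq e^{-4}$, put $\varepsilon=1/\log(1/k)\leq1/4$ and
\[
\Psi=1-\varepsilon\log(1+\rho^2).
\]
This function has a simple zero at some $\rho_1>0$. Give $\theta$ the period $4\pi/|\Psi'(\rho_1)|$. Near $\rho_1$, the coordinate $\rho$ is a smooth function of $h^2$, and
\[
g=\frac{4\,dh^2}{\Psi'(\rho)^2}+h^2d\theta^2+\rho^2g_{\bbS^1}.
\]
With our choice of period, this extends smoothly across $h=0$. We obtain a metric on $\bbS^3$, seen as the union of two solid tori. On $[0,\rho_1]$ we have
\[
\frac{\Psi'}\rho=-\frac{2\varepsilon}{1+\rho^2},\qquad\Psi''=\frac{2\varepsilon(\rho^2-1)}{(1+\rho^2)^2}\leq2\varepsilon,\qquad\Psi''+\frac{\Psi'}\rho=-\frac{4\varepsilon}{(1+\rho^2)^2},
\]
so $\sec\geq-1$ and $\Ric>0$.

Choose $R$ so that $\Psi(R)=1/4$. Then $h_*=1/2$ and $R\leq e^{3/(8\varepsilon)}$. On $[0,R]$ we have $-\rho\Psi'\leq2\varepsilon\leq8\varepsilon\Psi$, so we may take $\beta=4\varepsilon$. Moreover, since $\varepsilon\leq1/4$,
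\[
kR\leq e^{-5/(8\varepsilon)}\leq\varepsilon=\tfrac12\beta h_* .
\]
Proposition \ref{PropTrap} gives
\[
L_k(v,-v)\geq\frac{\log(4/3)}{8k\sqrt\varepsilon}\geq\frac1{30k}\sqrt{\log\frac1k}.
\]
This completes the proof of Theorem \ref{ThmLower}. \qed

\appendix

\section{The threshold in hyperbolic space}
\label{AppendixHyperbolic}

It is well known that a curve of curvature at most $\kappa$ cannot turn back in the hyperbolic space of curvature $-\kappa^2$. We recall the argument, which shows that Theorem \ref{ThmComplete} fails for $k\leq\kappa$.

Let $b$ be a Busemann function, so that $|\nabla b|=1$ and $\Hess b=\kappa(g-db\otimes db)$. Along a $k$-curve with $k\leq\kappa$, the function $y=\langle\nabla b,\dot\gamma\rangle$ satisfies
\[
\dot y\geq\kappa(1-y^2)-\kappa\sqrt{1-y^2}\geq-\kappa y^2 .
\]
If $y(0)=1$, then $y(t)\geq1/(1+\kappa t)>0$ for all $t\geq0$. Hence $L_k(v,-v)=\infty$ for $v=\nabla b(x)$, at any point $x$.

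\end{document}
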